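\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\cum}{\operatorname{cum}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\rad}{\operatorname{rad}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Multipole expansion of the likelihood ratio:\\
Exponential localization of planted matchings on the square lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Planted matchings have been studied mostly on complete graphs, where the edges of
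the hidden matching are only weakly dependent. We consider a uniformly random
perfect matching of $\Z^2$, whose correlations decay as a power law. We observe a
random graph that contains each matching edge with probability $p$ and every other
lattice edge with probability $q$. We prove that the posterior is exponentially
localized whenever $p\ne q$: the cycles on which a posterior sample differs from
the truth have exponential tails. We also show that the correlation length lies
between $\exp(c/\delta^2)$ and $\exp(C/\delta^2)$ as $\delta=p-q\to0$. Our main
tool is a multipole expansion that holds for arbitrary bounded statistics,
uniformly in their range. Combined with an exact symmetry of the likelihood ratio,
it shows that every length scale adds information about the matching.
\end{abstract}

\tableofcontents

\section{Introduction}

A planted model asks what can be learned about a combinatorial structure hidden in
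a random graph. For a matching planted in the complete graph, the answer is known
in detail. Recovery has a sharp threshold \cite{MMX,DWXY}. For detection, Wee and
Mao \cite{WM} used the cluster expansion to show that the likelihood ratio is
governed by a single subgraph count; see also \cite{Jan,AALRS}. Their expansion
converges for matchings of low density, and they leave open both higher densities
and ambient graphs other than the homogeneous Erd\H os--R\'enyi graph.

\subsection{Planted matching on the square lattice}

This work treats a case in which these two changes together produce new behavior.
The host graph is $\Z^2$ and the hidden matching $M$ is perfect, so that $M$ is a
random domino tiling. The observed graph $A$ contains each edge of $M$ with
probability $p$ and each other edge with probability $q$. When $p=1$, it is the
union of $M$ with a bond percolation.

Let $M'$ be a sample from the posterior. Then $M\triangle M'$ consists of
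alternating cycles and paths, which describe what the data leave undetermined.
With no data, these occur on all scales. When $p$ and $q$ are close to $1$ and $0$,
they are short. By analogy with the complete graph, one might expect a threshold in
between. Our main result is that there is none. For every $\delta=p-q\ne0$,
\begin{equation}\label{eq:intro}
\PP(\text{the component of $0$ in $M\triangle M'$ reaches distance $r$})
\le 3e^{-r/\xi},\qquad \xi=\exp\big(\Theta(1/\delta^2)\big).
\end{equation}
This has the following consequences.
\begin{itemize}
\item Arbitrarily weak observations turn the power-law correlations of the prior
into exponentially decaying ones.
\item The posterior mean, which is given by a matrix inversion, determines height
differences of the tiling at any distance up to a bounded error.
\item The length $\xi$ has an essential singularity at $\delta=0$. On windows of
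side at most $\exp(c/\delta^2)$, the data say nothing about the macroscopic height
function.
\end{itemize}

\subsection{Multipole expansion}

As in \cite{WM}, the likelihood ratio is a ratio of partition functions of
matchings. Here its expansion in subgraph counts is not dominated by finitely many
terms. On a window of side $n$, the term of order $k$ has relative variance about
$(\delta^2\log n)^{k-1}$. We control this expansion when $\delta^2\log n$ is small,
and this gives the lower bound on $\xi$.

For the upper bound we expand in inverse distance instead. Seen from far away, any
bounded statistic $F$ of a box is described by two complex numbers. The number
$\alpha(F)$ is its response to a tilt of the height function, and $\beta(F)$ is its
response to columnar order. The proof rests on two facts. First, an exact symmetry
converts a statistic with large $\alpha$ into one with large $\beta$. Second, the
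product of two distant statistics with large $\beta$ again responds to the tilt,
and this response is new information. Alternating the two operations improves an
estimator at every scale. A Peierls argument then turns an accurate estimator into
\eqref{eq:intro}.

\subsection{Related work}

\paragraph{Planted matchings.}
The problem comes from particle tracking \cite{CKKVZ}. The thresholds in
\cite{MMX,DWXY} concern locally tree-like models. Fan, Wee and Yang \cite{FWY}
study correlation decay and local approximation of the posterior for matchings of
point clouds. We know of no earlier theorem on weakly observed perfect matchings of
a planar lattice.

\paragraph{Measured critical systems.}
The closest earlier work is in physics, and we claim no priority for the physical
picture. Nahum and Jacobsen \cite{NJ} analyze Bayesian inference for height and
dimer models by a replica renormalization group. Wilkins and Powell \cite{WP} argue
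that an infinitesimal attraction synchronizes two copies of the square-lattice
dimer model. Exponentially large correlation lengths are also predicted for weakly
monitored free fermions \cite{PPGM}. On the rigorous side, reconstruction of a
Gaussian free field from its values modulo a constant does have a phase transition
\cite{GS}, and weakly interacting dimers remain critical \cite{GMT}. The
two-dimensional Heisenberg model is another system with exponential decay at every
coupling \cite{DHY}; we use nothing from that work.

\paragraph{Techniques.}
We use the determinantal formulas of \cite{Ken97}, and transfer matrices and
reflection positivity for dimers \cite{Lieb,HL,Tag}. The seminorm in
Appendix~\ref{app:est} is standard in hydrodynamic limits \cite{Spo}; see
\cite{Bou} for dimers. The symmetry in Lemma~\ref{lem:cross} is a martingale
analogue of the isometry between a t-embedding and its origami map \cite{CLR}. The
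lower bound combines stochastic localization \cite{Eld} with Polchinski's flow
equation \cite{Pol}, which we use to prove a diagram bound of the type in
\cite{dCR}.

\subsection{Notation}

We identify $\Z^2$ with the Gaussian integers. A vertex is white if its coordinates
have even sum and black otherwise, and $\Lambda$ is the set of white vertices. Let
$B_n=[-n,n]^2\cap\Z^2$ and $\Lambda_n=\Lambda\cap B_n$. The edges of a vertex set
are those with both endpoints in it. We write $x_e=\mathbf 1\{e\in M\}$,
$s(v)=(-1)^{\Im v}$, and $\theta_x$ for translation by $x\in\Lambda$. The norm
$\|\cdot\|_k$ is that of $L^k(\PP)$. Constants $c,C>0$ may change from line to
line, and subscripts indicate their dependence on parameters.

\section{Main results for recovering a planted matching}

\subsection{Problem formulation}

Let $\mu$ be the uniform measure on perfect matchings of $\Z^2$, defined as the
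local limit of uniform perfect matchings of large rectangles with even sides.

\begin{definition}[The planted model]
Let $q\in(0,1)$, $p\in[0,1]$ and $\delta=p-q\neq0$. Draw $M\sim\mu$. Given $M$, let
the variables $A_e$ be independent, with law $\mathrm{Bernoulli}(p)$ if $e\in M$
and $\mathrm{Bernoulli}(q)$ otherwise.
\end{definition}

A \emph{window} is a finite or infinite set $\mathcal W$ of edges. Let $M'$ be an
independent sample from the conditional law of $M$ given $A_{\mathcal W}$. Let
$\rad(v)$ be the supremum of the $\ell^\infty$ distances from $v$ to the vertices
of its component in $M\triangle M'$.

\begin{definition}[Correlation length]
The correlation length $\xi\in[1,\infty]$ is the infimum of all $L\ge1$ such that
$\PP(\rad(0)\ge r)\le3e^{-r/L}$ for every integer $r\geq1$ and every window
containing the edges of $B_r$.
\end{definition}

The height function $h$ is defined on faces up to a constant. It changes by
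$x_e-1/4$ when we cross $e$ with its white endpoint on the left.

\subsection{Large scales and exponential localization}

\begin{theorem}\label{thm:main}
There are an absolute constant $C$ and a constant $c_q>0$ such that, for all $p\ne q$,
\[
\tfrac12\exp(c_q/\delta^2)\le\xi\le\exp(C/\delta^2).
\]
\end{theorem}

The upper bound applies in particular when the whole plane is observed. The lower
bound is obtained from finite windows.

\begin{corollary}\label{cor:main}
Suppose all edges are observed. Then all components of $M\triangle M'$ are almost
surely finite. For all edges $e,f$ and all faces $y,z$,
\[
\E\,|\Cov(x_e,x_f\mid A)|\le Ce^{-\operatorname{dist}(e,f)/\xi},\qquad
\E\Var(h(y)-h(z)\mid A)\le C\xi^2 .
\]
\end{corollary}

Under the prior, these covariances decay like $\operatorname{dist}(e,f)^{-2}$ and
the variance grows like $\log|y-z|$.

\subsection{Small scales and the height function}

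Let $J_1=x_{\{0,1\}}-x_{\{0,-1\}}$ and $J_2=x_{\{0,i\}}-x_{\{0,-i\}}$. For a smooth
vector field $g$ with compact support in $(-1,1)^2$, put
\[
X_n=\frac1n\sum_{w\in\Lambda}\big(g_1(w/n)\,\theta_wJ_1+g_2(w/n)\,\theta_wJ_2\big).
\]
Up to a sign and an error vanishing in $L^2$, summation by parts identifies $X_n$
with the height function tested against $\operatorname{curl}g$. So $X_n$ has a
Gaussian limit, which is nondegenerate if $\operatorname{curl}g\not\equiv0$
\cite{Ken01,dT}.

\begin{theorem}\label{thm:window}
Fix $q$ and $g$, let $n\to\infty$, and let $p$ depend on $n$.
\begin{enumerate}
\item[(i)] If $\delta^2\log n\le c_q$, then
$\E[\varphi(X_n)\mid A_{B_n}]-\E\varphi(X_n)\to0$ in probability for every bounded
continuous $\varphi$.
\item[(ii)] If $\delta^2\log n\ge C$, then $\E\Var(X_n\mid A_{B_n})\to0$.
\end{enumerate}
\end{theorem}

For example, consider testing $\mu$ against a prior whose density with respect to
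$\mu$ is proportional to $\varphi(X_n)$, with $\varphi>0$. In case (i) the likelihood
ratio of the data tends to $1$. In case (ii) it is asymptotically the likelihood
ratio of an observer who sees $M$.

\section{Multipole expansion for planted dimers}\label{sec:exp}

\subsection{Responses of a statistic}

Let $K(w,b)=b-w$ if the white vertex $w$ and the black vertex $b$ are adjacent, and
$K(w,b)=0$ otherwise. Let $G(b,w)$ be the inverse of $K$ that decays at infinity.
By \cite{Ken97}, for finitely many nonzero numbers $a_e$,
\begin{equation}\label{eq:det}
\E\prod_e(1+a_ex_e)=\det(1+VG),\qquad V(w,b)=a_{wb}K(w,b).
\end{equation}
The kernel $G$ is a symmetric difference of the potential kernel of simple random
walk. The expansion of the latter \cite{FU} gives
\begin{equation}\label{eq:G}
G(b,w)=\frac1{2\pi}\Big(\frac1{b-w}+\frac{s(b)s(w)}{\overline{b-w}}\Big)+O(|b-w|^{-3}).
\end{equation}
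A function on the vertices of one color is \emph{holomorphic} where $K$ annihilates
it. The functions $1$ and $s$ are holomorphic. Viewing $s$ as a diagonal matrix, we
have $\overline K=sKs$ and $\overline G=sGs$.

A \emph{statistic of range $\ell$} is a real function $F$ of the variables
$(x_e,A_e)$ on the edges of $B_\ell$. It is defined for all their values in
$\{0,1\}$, and $\|F\|_\infty$ is its maximum over all these values. Averaging over
$A$ turns $F$ into a multilinear polynomial in $(x_e)$. Define $\E^QF$ by replacing
$G$ with $G+Q$ in \eqref{eq:det} and extending linearly. Put
\[
\tau_F(w,b)=\frac{\partial\,\E^QF}{\partial Q(b,w)}\Big|_{Q=0},\qquad
\alpha(F)=\sum_{w,b}\tau_F(w,b),\qquad \beta(F)=\sum_{w,b}\tau_F(w,b)s(b).
\]
Since $\overline{\tau_F}=s\tau_Fs$, the other two pairings of $\tau_F$ with $1$ and
$s$ are $\overline{\alpha(F)}$ and $\overline{\beta(F)}$. Let $F^\circ$ be $F$
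rotated by $90^\circ$, so that $J_1^\circ=J_2$. Then $\alpha(J_1)=2$ and
\[
\alpha(\theta_xF)=\alpha(F),\quad\beta(\theta_xF)=s(x)\beta(F),\quad
\alpha(F^\circ)=i\alpha(F),\quad\beta(F^\circ)=-i\beta(F).
\]
In particular $\bar F:=(F+\theta_{1+i}F)/2$ satisfies $\beta(\bar F)=0$.

\begin{theorem}[Multipole expansion]\label{thm:mult}
Let $F,F'$ have range $\ell$ and responses $\alpha,\beta$ and $\alpha',\beta'$. Then
$|\alpha|+|\beta|\le C\ell\|F\|_{40}$. For $x\in\Lambda$ and $d=1+|x|/\ell$,
\begin{equation}\label{eq:two}
\Cov(F,\theta_xF')=\frac{\mathbf 1\{|x|\ge30\ell\}}{2\pi^2}
\Re\Big(\frac{\alpha\alpha'}{x^2}+s(x)\frac{\beta\overline{\beta'}}{|x|^2}\Big)+\mathrm{err},
\end{equation}
where $|\mathrm{err}|\le C\min\{\|F\|_\infty\|F'\|_\infty d^{-3},\
\|F\|_{40}\|F'\|_{40}\,d^{-5/2}\}$. If $\E F=\E F'=0$, $x\in2\Z^2$ and
$|x|\ge30\ell$, then
\begin{equation}\label{eq:prod}
\alpha(F\,\theta_xF')=\frac{i\Im(\beta\overline{\beta'})}{\pi\bar x}
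+O\big(\|F\|_\infty\|F'\|_\infty\,\ell\, d^{-2}\big).
\end{equation}
\end{theorem}

The constants do not depend on $\ell$. See Appendix~\ref{app:mult} for the proof.

\subsection{A symmetry of the likelihood ratio}

\begin{lemma}\label{lem:cross}
Let $0<p<1$. For every statistic $U$ of the observations in $B_\ell$ there is
another one, $U'$, with $|\beta(U')|\ge|\alpha(U)|/2$ and $\|U'\|_{80}\le C\|U\|_{80}$.
\end{lemma}

\begin{proof}
Let $\lambda_e=\PP(A_e\mid x_e=1)/\PP(A_e\mid x_e=0)$ and define $V$ from
$a_e=\lambda_e-1$ on the observed edges. By \eqref{eq:det}, the likelihood ratio of
the data against independent $\mathrm{Bernoulli}(q)$ edges is $\det(1+VG)$. Put
\begin{equation}\label{eq:T}
T=(1+VG)^{-1}V,\qquad G_V=G-GTG .
\end{equation}
Then $\E^QF=\E[F\det(1+TQ)]$ for every function $F$ of these observations. Hence
$\tau_F=\E[FT]$, and $T$ is a martingale as edges are revealed one at a time. Write
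$T_{11}=\sum T(w,b)$ and $T_{1s}=\sum T(w,b)s(b)$.

Revealing the $j$th edge $wb$ changes $V$ in one entry. So the increment
$\Delta_jT$ has rank at most one, and its rows are multiples of row $b$ of $1-GT$
before the step. This row $v$ is predictable and satisfies $\bar v=s(b)\,vs$, so
$|v\cdot s|=|v\cdot1|$. Therefore
\begin{equation}\label{eq:cross}
\Delta_jT_{1s}=\omega_j\,\Delta_jT_{11},\qquad\text{with $\omega_j$ predictable and }|\omega_j|=1 .
\end{equation}
Let $\Delta_jU$ be the martingale increments of $U$, and let
$\widetilde U=\sum_j\bar\omega_j\Delta_jU$. Then
$\E[\widetilde UT_{1s}]=\E[UT_{11}]=\alpha(U)$. Martingale transforms with bounded
multipliers are bounded on $L^{80}$ \cite{Bur}. Take $U'$ to be the real or the
imaginary part of $\widetilde U$.
\end{proof}

The same determinant formula gives
$\E[x_{wb}\mid A]=\lambda_{wb}K(w,b)G_V(b,w)$. Thus the posterior mean on a finite
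window can be computed in polynomial time.

\section{First few terms of the score}\label{sec:first}

This section is heuristic and is not used in the proofs. The variable $T_{11}$ is
the score for a tilt of the height function. Let $I$ be its variance per unit area.
The first term of $T=V-VGV+\cdots$ is a signed edge count. Each edge contributes
about $t=\delta^2/(q(1-q))$ to its variance, so $I\approx2t$.

Now insert \eqref{eq:G} into the second term. The kernel $1/(b-w)$ is antisymmetric
and cancels. With $Y_e=V(w_e,b_e)s(b_e)$, what remains is
\[
-\frac1{2\pi}\sum_{e\ne f}\frac{Y_e\overline{Y_f}}{\overline{e-f}},
\qquad\text{with variance per unit area}\quad \frac{I^2}{2\pi}\log n .
\]
So pairs of edges at each scale contribute the same amount of information. The sum
$\sum Y_e$ is the first term of $T_{1s}$, and by \eqref{eq:cross} the variances of
$T_{1s}$ and $T_{11}$ are exactly equal. We can therefore repeat the computation
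with blocks in place of edges. This suggests
\[
\frac{dI}{d\log n}=\frac{I^2}{2\pi},\qquad\text{so}\qquad I=\frac{2t}{1-(t/\pi)\log n}.
\]
The solution blows up at $\log n=\pi/t$. Proposition~\ref{prop:step} is a rigorous
version of the inequality $dI/d\log n\ge cI^2$, and Appendix~\ref{app:low} shows
that there is no blow-up before $\log n=c/t$.

\section{Concluding remarks and future directions}

We have shown that a perfect matching planted in $\Z^2$ has an exponentially
localized posterior at every signal strength, and we have found the order of
$\log\xi$. We have not found its leading constant. Section~\ref{sec:first} leads us
to conjecture that $\delta^2\log\xi\to\pi q(1-q)$ as $\delta\to0$. It would also be
interesting to prove the lower bound for the asymptotic decay rate when the whole
plane is observed.

The symmetry \eqref{eq:cross} has an analogue for other planar bipartite dimer
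models in the liquid phase. Our proof of Theorem~\ref{thm:mult} uses reflection
positivity, and it does not cover tilted measures. On $\Z^d$ with $d\ge3$ we expect
a genuine recovery threshold, but the determinantal structure is no longer available.

\appendix

\section{Proofs for the multipole expansion}\label{app:mult}

Observations on disjoint edge sets are independent given $M$. So whenever we
multiply statistics with disjoint supports, we may average each one over $A$ and
regard it as a function of an edge set. The functions $\prod(1+a_ex_e)$ with
$\det(1+VG)\ne0$ span all local functions, so it is enough to check multilinear
identities on them.

\subsection{Monomer inequalities}

Let $\mathcal R$ be a rectangle with even sides $a,b$ and with $Z$ perfect
matchings. The Kasteleyn matrix $K_{\mathcal R}$ is diagonalized by products of
sines, with singular values $|2\cos\frac{\pi j}{a+1}+2i\cos\frac{\pi k}{b+1}|$. It
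follows that $\|K_{\mathcal R}^{-1}\|\le Ca$, and that $K_{\mathcal R}^{-1}\to G$
entrywise as $\mathcal R$ grows around a fixed center.

Let $X$ be a finite set of \emph{monomers}, half of them of each color. Join each
monomer to the boundary by a dual path, called its string. Let $\epsilon(D)=\pm1$
record the parity of the number of crossings of the strings by $D$. Define
\[
[F;X]=\lim_{\mathcal R}\frac1Z\Big|\sum_{D}\epsilon(D)F(D)\Big|,
\]
where $D$ runs over perfect matchings of $\mathcal R\setminus X$. Changing the
strings only changes an overall sign. Kasteleyn's sign rule fails on an alternating
cycle exactly when the cycle encloses an odd number of monomers, and $\epsilon$
corrects for this. So for $F=\prod(1+a_ex_e)$ the normalized sum converges to
\begin{equation}\label{eq:mono}
\det(1+VG)\,\det\big(G_V(b,w)\big)_{b,w\in X},
\end{equation}
up to a unimodular factor independent of $(a_e)$. In particular the limit exists.

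A \emph{line} is a horizontal or vertical line through face centers. If $\vartheta$
is the reflection in a line and $X$ lies on one side of it, put
$\|X\|=[1;X\cup\vartheta X]^{1/2}$.

\begin{lemma}\label{lem:rp}
(a) If $(F,X)$ and $(F',X')$ lie on opposite sides of a line, then
\[
[FF';X\cup X']^2\le[F\,\vartheta F;X\cup\vartheta X]\,[F'\,\vartheta F';X'\cup\vartheta X'].
\]
(b) Suppose $|F|\le1$, and $F$ and $X_0$ lie between two parallel lines at even
distance. Let $X_-$ and $X_+$ lie on the two outer sides. Then
$[F;X_-\cup X_0\cup X_+]\le\|X_-\|\,\|X_+\|$, each norm being taken with respect to
the nearer line.
\end{lemma}

\begin{proof}
(a) Take $\mathcal R$ symmetric and let the strings run away from the line. Split the
sum according to the set $S$ of matching edges that cross the line. The three
brackets become $\sum_Sf(S)f'(S)$, $\sum_Sf(S)^2$ and $\sum_Sf'(S)^2$, divided by
$Z$. Apply Cauchy--Schwarz.

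(b) Let the strip have $m$ rows, and let $\mathcal R$ have width $a$ and $n$ rows on
each side of the strip. Let $\mathcal T(S,S')$ count the ways to complete one row when
the columns in $S$ are matched downward and those in $S'$ upward. This matrix is
symmetric and nonnegative. Monomers in a row multiply it by a partial permutation
matrix. Keep the strings of $X_0$ inside the strip and bound the contribution of the
strip in absolute value. The sum is then at most $\|f_-\|\,\|\mathcal T\|^m\|f_+\|$,
where $f_\pm(S)$ are the signed sums over the two outer parts.

Write $Z_k$ for the number of perfect matchings with $k$ rows. As $n\to\infty$ and
then $a\to\infty$, we have $\|f_\pm\|^2/Z_{2n}\to\|X_\pm\|^2$. It remains to show that
$Z_{2n+2}/Z_{2n}\to\|\mathcal T\|^2$ for fixed $a$. Each entry of $\mathcal T^{2n}$
counts matchings with monomers on the outer face, so it is at most $Z_{2n}$ times the
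modulus of a minor of $K_{\mathcal R}^{-1}$. Hence $\|\mathcal T\|^{2n}\le C_aZ_{2n}$.
Since $Z_{2n}=\mathcal T^{2n}(\emptyset,\emptyset)$, the spectral theorem gives the claim.
\end{proof}

Let $\partial_1$ and $\partial_2$ be the sets of endpoints of the edges leaving
$B_{3\ell}$ and $B_{5\ell}$, respectively.

\begin{lemma}\label{lem:ff}
Let $F$ have range $\ell$ and $|F|\le1$. If $X$ consists of $k$ black vertices of
$\partial_1$ and $k$ white vertices of $\partial_2$, then $[F;X]\le(C\sqrt k/\ell)^k$.
\end{lemma}

\begin{proof}
Hadamard's inequality, applied to rows and to columns, gives
\begin{equation}\label{eq:had}
[1;Y]\le\prod_{y\in Y}\varrho(y)^{1/2},\qquad
\varrho(y)^2=C\sum_{y'\in Y\text{ of the other color}}|y-y'|^{-2}.
\end{equation}
Draw horizontal lines at heights $\pm v$ with $\ell<v<2\ell$. Let $d(y)$ be the
minimum of $\ell$ and the distance from $y$ to these lines. The average of
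$\log(\ell/d(y))$ over $v$ is bounded, so we can choose $v$ with
$\prod_{y\in X}\ell/d(y)\le C^k$. The lines split $X$ into $X_-,X_0,X_+$. Points of $X$
of opposite colors are at distance at least $\ell$, so \eqref{eq:had} gives
$\|X_\pm\|\le\prod_{y\in X_\pm}(C\sqrt k/d(y))^{1/2}$.

For $m=2,4,8,\dots$, stack $m$ alternately reflected copies of $(F,X_0)$, with $X_-$
below them and its mirror image above. Let $c_m$ be the resulting bracket.
Lemma~\ref{lem:rp}(a) gives $[F;X]\le\|X_+\|c_2^{1/2}$ and
$c_m\le\|X_-\|c_{2m}^{1/2}$. Hence
\[
[F;X]\le\|X_+\|\,\|X_-\|\limsup_mc_m^{1/m}.
\]
To bound $c_m$, apply Lemma~\ref{lem:rp}(b) with the vertical lines at $\ell+\frac12$
and $-\ell-\frac32$. All copies of $F$ lie between these lines, and all copies of $X_0$
lie outside at distance at least $\ell/2$. Now use \eqref{eq:had}. Each copy of
$y\in X_0$ has $\varrho\le C\sqrt k/d(y)$, because the copies are at least $2\ell$ high
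and $\sum_jj^{-2}<\infty$. The monomers at the two ends contribute a factor bounded
independently of $m$. So $\limsup c_m^{1/m}\le\prod_{y\in X_0}(C\sqrt k/d(y))^{1/2}$,
and the lemma follows.
\end{proof}

\subsection{The expansion and proof of Theorem \ref{thm:mult}}

Let $C_1=\mathbf 1_{B_{3\ell}}K-K\mathbf 1_{B_{3\ell}}$ and
$C_2=K\mathbf 1_{B_{5\ell}}-\mathbf 1_{B_{5\ell}}K$. These matrices are supported on the
edges of the two contours. If $Q$ is holomorphic in both variables on $B_{6\ell}$, then
$GK=KG=1$ gives the Cauchy formula $Q=GC_2QC_1G$ on $B_\ell$.

Let $F_1,\dots,F_m$ be bounded by $1$ and supported in boxes $y_j+B_{\ell_j}$, with
$y_j\in\Lambda$ and $|y_i-y_j|_\infty\ge10(\ell_i+\ell_j)$. Let $G^{\rm off}$ be $G$ with
the entries within each box $y_j+B_{6\ell_j}$ set to zero. Let $Q$ be a constant kernel.
For product functions, factoring out the diagonal blocks in \eqref{eq:det} gives
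\[
\E^Q\prod_jF_j=\prod_j\det(1+V_jG)\cdot\det\Big(1+\Big(\bigoplus_jT_j\Big)(G^{\rm off}+Q)\Big).
\]
Apply the Cauchy formula in each box, and then the Cauchy--Binet formula. We obtain
\begin{equation}\label{eq:exp}
\E^Q\prod_jF_j=\sum_{\mathbf b,\mathbf w}\ \prod_jt_j(\mathbf b_j,\mathbf w_j)\,
\det\big[C_2(G^{\rm off}+Q)C_1\big](\mathbf w,\mathbf b).
\end{equation}
Here $\mathbf b_j$ and $\mathbf w_j$ are sets of the same size $k_j\ge0$ on the inner and
outer contours of box $j$, and $C_1,C_2$ act box by box. The coefficient $t_j$ is the
linear extension of $\det(1+VG)\det(G-G_V)(\mathbf b_j,\mathbf w_j)$. By linearity,
\eqref{eq:exp} holds for all $F_j$.

For $k_j=0$ we have $t_j=\E F_j$, and for $k_j=1$ we have $t_j=G\tau_{F_j}G$. In general,
expand $\det(G-G_V)$ into at most $4^k$ products of minors. By \eqref{eq:mono} and
Lemma~\ref{lem:ff}, $|t_j|\le(C\sqrt k/\ell_j)^k$, so
\begin{equation}\label{eq:coef}
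\sum_{|\mathbf b_j|=|\mathbf w_j|=k}|t_j|\le\frac{(C\ell_j\sqrt k)^k}{k!^2}.
\end{equation}
The terms with $k_j=1$ act through $\hat\tau=C_1G\tau_{F_j}GC_2$. This matrix has
$\sum|\hat\tau|\le C\ell_j$, and it has the same pairings with holomorphic functions as
$\tau_{F_j}$.

Suppose now that all radii equal $\ell$ and that $m$ is fixed. Expand the determinant in
\eqref{eq:exp} over permutations, and call each entry of $G^{\rm off}$ a \emph{link}. A link
between boxes at distance $d\ell$ is $O(1/(d\ell))$. There are at most $m^{\sum k_j}\prod k_j!$
permutations, and $\sum_k(Cm\sqrt k)^k/k!<\infty$. So \eqref{eq:exp} is a sum over multigraphs
on the boxes with all degrees even. Each link carries a factor $1/d$, and the remaining
weights have sum at most $C_m$. By \eqref{eq:G}, a link equals
\begin{equation}\label{eq:link}
\frac1{2\pi}\Big(\frac1{y_i-y_j}+\frac{s(b)s(w)}{\overline{y_i-y_j}}\Big)+O\Big(\frac1{\ell d^2}\Big).
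\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:mult}]
Take $m=2$ and $|F|,|F'|\le1$. The terms with two links give
$-\tr(\hat\tau G\hat\tau'G)$, and the terms with more links are $O(d^{-4})$. Inserting
\eqref{eq:link} gives \eqref{eq:two} with error $O(d^{-3})$.

For \eqref{eq:prod}, differentiate \eqref{eq:exp} in the constant $Q$. The terms with
$k_1=0$ or $k_2=0$ vanish because the means are zero. The terms with $k_1=k_2=1$ give minus
the sum of all entries of $\hat\tau G\hat\tau'+\hat\tau'G\hat\tau$, and the others are
$O(\ell d^{-2})$. After inserting \eqref{eq:link}, the two terms $\pm\alpha\alpha'/x$ cancel,
and what is left is $(\beta\overline{\beta'}-\beta'\overline\beta)/(2\pi\bar x)$.

Next apply \eqref{eq:two} with $F'=F$. Choose $x\in2\Z^2$ with
$\Re(\alpha^2/x^2)\ge|\alpha|^2/(2|x|^2)$ and $d\asymp\|F\|_2^{-2/3}$. Since
$|\Cov|\le\|F\|_2^2$, we obtain
\begin{equation}\label{eq:small}
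|\alpha|+|\beta|\le C\ell\|F\|_2^{1/3}\qquad\text{whenever }|F|\le1 .
\end{equation}
Suppose $F,F'$ are nonzero with probabilities $u,u'$. By \eqref{eq:small} the error in
\eqref{eq:two} is at most $C(uu')^{1/6}$. Interpolating with $Cd^{-3}$ bounds it by
$C(uu')^{1/36}d^{-5/2}$. Finally, split general $F$ and $F'$ into dyadic level sets, and use
$\sum_k2^k\PP(|F|>2^k)^{1/36}\le C\|F\|_{40}$.
\end{proof}

\subsection{Cumulant bounds}

\begin{lemma}\label{lem:cum}
(a) Let $m\ge3$ and let $F_1,\dots,F_m$ have range $\ell$. Put
$\gamma_j=(|\alpha(F_j)|+|\beta(F_j)|)/\ell$. Let $U_j=\sum_{x\in\Lambda_{R\ell}}g_j(x)\theta_xF_j$
with $|g_j|\le1/(R\ell^2)$. Then
\[
|\cum(U_1,\dots,U_m)|\le C_m\Big(\prod_j\gamma_j+R^{-1/2}\prod_j\|F_j\|_\infty\Big).
\]
(b) Let $F,F',F''$ have range $\ell$ and be bounded by $1$, with $\alpha(F)=\beta(F)=0$. If
$|z|=d\ell\ge2\ell$, then
$\sum_x|\cum(\theta_xF,F',\theta_zF'')|\le C\ell^2d^{-2}\log d$.
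\end{lemma}

\begin{proof}
By homogeneity assume $|F_j|\le1$. Given $m$ positions, choose $\rho\in\{1,100,100^2,\dots\}$
with $\rho\le C_m$ such that no two positions have $\ell^\infty$ distance in
$(\rho\ell,100\rho\ell]$. This divides the positions into $k$ groups, which lie in
well-separated boxes of radius $2\rho\ell$. Write the joint cumulant as a polynomial in
moments, and expand each moment by \eqref{eq:exp} using these boxes.

The terms whose multigraph on the $k$ groups is disconnected cancel. Indeed, multiply the
links between each pair of groups by a separate variable. If these variables vanish across
some cut, then all moments factorize and the cumulant is zero. So every monomial with
disconnected support has coefficient zero. In each remaining graph, every cut contains at
least two links, since all degrees are even. An extra factor $1/d$ from the error in
\eqref{eq:link} will be counted as an additional parallel link.

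(a) If $k=m$ and the graph is a single cycle, use \eqref{eq:link} on every link. The main terms
give a factor $C_m\prod\gamma_j$. Every other contribution has $k<m$ or at least $m+1$ links.
We may discard all but three links between any two groups, so there are finitely many graphs.

We now sum over positions in units of $\ell$. Merge the $k$ points successively, closest
clusters first, at distances $1=d_0\le d_1\le\dots\le d_{k-1}\le CR$. Let $E_j$ be the number
of links between different clusters just before merger $j$. For each of the finitely many
merging patterns, the sum of the link factors is at most
\[
C_mR^2\int\prod_{j=1}^{k-1}(d_j/d_{j-1})^{2(k-j)-E_j}\,d\log d_j .
\]
There are $k-j+1$ clusters before merger $j$, so $E_j\ge k-j+1$. For a cycle with $k=m$, the
first exponent is $m-2$ and the others are at most $m-3$, which gives $C_mR^m$. In all other
cases every exponent is at most $m-3$, which gives $C_mR^{m-1}\log^m(2R)$. Multiplying by
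$R^{-m}$ proves (a).

(b) We may assume $d$ is large. There are $O(\ell^2)$ positions $x$ that are grouped with $0$ or
$z$, and each contributes $O(d^{-2})$. Otherwise let $a$ and $b$ count the links from $x$ to $0$
and to $z$, and let $c$ count the links between $0$ and $z$. If $F$ has exactly two links, then
the product of their main terms in \eqref{eq:link} vanishes, because $\alpha(F)=\beta(F)=0$. So
we may assume $a+b\ge3$. We also have $a+c\ge2$, $b+c\ge2$ and $a+b+c\ge4$. Under these
conditions $\sum_x(|x|/\ell)^{-a}(|x-z|/\ell)^{-b}d^{-c}\le C\ell^2d^{-2}\log d$.
\end{proof}

\subsection{Decoupling of rare events}

\begin{lemma}\label{lem:dec}
Let $\rho\ge C$. Let $F_1,\dots,F_m$ take values in $[0,1]$ and be supported in boxes
$y_j+B_{\ell_j}$ with $|y_i-y_j|_\infty\ge\rho(\ell_i+\ell_j)$. If $\E F_j\le\rho^{-2}$ for all
$j$, then $\E\prod_jF_j\le(C\rho^{-5/4})^m$, where $C$ does not depend on $m$.
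\end{lemma}

\begin{proof}
Use \eqref{eq:exp} with the larger radii $\ell_j'=\lceil\rho^{1/4}\ell_j\rceil$. For $k_j=1$, write
$t_j=G\hat\tau G$, where $\hat\tau$ is formed at the original radius. By \eqref{eq:G} and
\eqref{eq:small},
\[
\sum|t_j|\le C\big(|\alpha(F_j)|+|\beta(F_j)|+\ell_j^2/\ell_j'\big)\le C\ell_j\rho^{-1/4}.
\]
We claim that the determinant in \eqref{eq:exp} is at most $\prod_j(C/(\rho\ell_j))^{k_j}$. Together
with \eqref{eq:coef}, this gives the required bound
\[
\prod_j\Big(\rho^{-2}+C\rho^{-5/4}+\sum_{k\ge2}(C\rho^{-3/4}\sqrt k)^k/k!^2\Big).
\]

To prove the claim, multiply the rows and columns belonging to box $j$ by $\sqrt{\ell_j}$. By the
AM--GM inequality for singular values, it suffices to bound the nuclear norm by $C\sum_jk_j/\rho$.
Write $1/z=\sum_a2^{-a}\psi(z/2^a)$, with $\psi$ smooth and supported in $\frac12\le|z|\le2$. In the
$a$th term, keep only the rows and columns of boxes with $2^a\ge\rho\ell_j/4$. This leaves the entries
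between different boxes unchanged and makes those within a box zero, as $G^{\rm off}$ requires. By
Fourier inversion of $\psi$, the $a$th term has nuclear norm at most
$C2^{-a}\sum_jk_j\ell_j\mathbf 1\{2^a\ge\rho\ell_j/4\}$. Summing over $a$ gives $C\sum_jk_j/\rho$.
The conjugate term in \eqref{eq:G} is handled in the same way.

For the error in \eqref{eq:G}, bound the nuclear norm by the sum of the absolute values of the
entries. We have $k_j\le C\ell_j'$. The boxes of radii $\rho\ell_j$ have disjoint interiors, so
$\sum_{j\ne i}(\rho\ell_j)^2|y_i-y_j|^{-3}\le C/(\rho\ell_i)$. Hence
$\sum_{j\ne i}k_ik_j\sqrt{\ell_i\ell_j}\,|y_i-y_j|^{-3}\le Ck_i/\rho$.
\end{proof}

\section{Analysis of local estimators}\label{app:est}

If $p\in\{0,1\}$, replace each $A_e$ with probability $1/2$ by an independent
$\mathrm{Bernoulli}(q)$ variable. This halves $\delta$. The extra randomness can be averaged out of
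any estimator without increasing its mean squared error. So in this appendix we assume $0<p<1$.

\subsection{A seminorm on statistics}

Put $\Sigma_LF=|\Lambda_L|^{-1/2}\sum_{x\in\Lambda_L}\theta_x\bar F$, and define
\[
\langle F,F'\rangle=\lim_{L\to\infty}\Cov(\Sigma_LF,\Sigma_LF'),\qquad\|F\|_*^2=\langle F,F\rangle .
\]
This covariance equals $\sum_xk_L(x)\Cov(\bar F,\theta_x\bar F')$, where $k_L(ix)=k_L(x)$ and
$|1-k_L(x)|\le C\min(1,|x|/L)$. The main term of \eqref{eq:two} for $\bar F,\bar F'$ is odd under
$x\mapsto ix$, so it drops out. Thus the limit exists, and for $F$ of range $\ell$,
\begin{equation}\label{eq:norm}
\|F\|_*\le C\ell\|F\|_{40},\qquad
\big|\Var(\Sigma_LF)-\|F\|_*^2\big|\le C\ell^2\|F\|_{40}^2(\ell/L)^{1/2}.
\end{equation}
The form is unchanged if we translate either argument or rotate both, since this changes the sums
only by boundary terms.

If $\alpha(F)=0$, then \eqref{eq:two} gives
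$\langle F,F'\rangle=\sum_x\Cov(\theta_x\bar F,F')$, and the sum converges absolutely. Moreover,
\begin{equation}\label{eq:orth}
\alpha(F)=0\quad\Longrightarrow\quad\langle F,J_1\rangle=\langle F,J_2\rangle=0 .
\end{equation}
To see this, note that $\sum_{e=wb}x_e(\varphi(b)-\varphi(w))$ is deterministic for every finitely
supported $\varphi$. So its covariance with $\bar F$ is zero. Let $\varphi$ tend to a coordinate
function with bounded gradient, and use dominated convergence.

\begin{definition}
An \emph{estimator} with range $\ell$, amplitude $a$ and noise $\sigma$ is a function $S$ of the
observations in $B_\ell$ such that $|S|\le a/\ell$, $\alpha(S)=2$ and $\|J_1-S\|_*=\sigma$.
\end{definition}

The next lemma lets us reduce the amplitude by increasing the range.

\begin{lemma}\label{lem:trunc}
Let $S$ be a statistic of range $\ell$ with $|S|\le a/\ell$, $a\ge2$ and $\alpha(S)=2$. Put
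$b=1+\|S\|_*$ and let $L\ge a^{160}\ell$. Then $U=\Sigma_L(S-\E S)$ satisfies $\|U\|_{80}\le Cb$. For
every $a'\ge Cb^2$ there is a statistic $S'$ of range $2L$ with
\[
|S'|\le Ca'/L,\qquad\alpha(S')=2,\qquad\|S-S'\|_*\le Cb^3/a' .
\]
If $S$ depends only on the observations, then so does $S'$.
\end{lemma}

\begin{proof}
By \eqref{eq:norm}, $\Var U\le Cb^2$. By Lemma~\ref{lem:cum}(a) applied to $\ell\bar S$, the cumulants of
$U$ of orders $3$ to $80$ are bounded. This proves the moment bound.

Let $S''=|\Lambda_L|^{-1/2}U\mathbf 1\{|U|\le a'\}$. We have
$\|U\mathbf 1\{|U|>a'\}\|_{40}\le\|U\|_{80}^2/a'$. So Theorem~\ref{thm:mult} and \eqref{eq:norm} give
$|\alpha(S'')-2|+\|S''-S\|_*\le Cb^2/a'$. Take $S'=uS''+v(S'')^\circ$, where $u+iv=2/\alpha(S'')$.
\end{proof}

\subsection{Improving an estimator}

\begin{proposition}\label{prop:step}
There is $\kappa_0>0$ such that the following holds for $\kappa\le\kappa_0$. Suppose there is an
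estimator with range $\ell$, amplitude $\kappa^{-20}$ and noise $\sigma\le1/\kappa$. Then there is one with
range at most $\kappa^{-C}\ell$, amplitude $\kappa^{-19}$ and noise $\sigma'$, where
\[
\sigma'^2\le\sigma^2-c\kappa^4\sigma^4\log(1/\kappa)+\kappa^9 .
\]
\end{proposition}

\begin{proof}
Let $S$ be the given estimator and $\eta=J_1-S$. Then $\alpha(\eta)=0$ and $\|S\|_*\le C/\kappa$.

\smallskip\noindent\underline{Step 1: A statistic with columnar response.}
Let $\ell_1=\lceil\kappa^{-3200}\rceil\ell$ and $U=\Sigma_{\ell_1}(S-\E S)$. Then $\alpha(U)\ge\ell_1$, and
$\|U\|_{80}\le C/\kappa$ by Lemma~\ref{lem:trunc}. Take $U'$ from Lemma~\ref{lem:cross}, and let
$U''=U'\mathbf 1\{|U'|\le\kappa^{-3}\}$. Since $\|U'-U''\|_{40}\le C\kappa$, we have
$|\beta(U'')|\ge\ell_1/4$. Hence a suitable multiple $\Phi$ of $U''-\theta_{1+i}U''$ has range $3\ell_1$ and
satisfies
\[
\E\Phi=0,\quad\alpha(\Phi)=0,\quad|\beta(\Phi)|=\kappa\ell_1,\quad\|\Phi\|_{40}\le C,\quad|\Phi|\le C\kappa^{-2}.
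\]

\smallskip\noindent\underline{Step 2: A quadratic statistic.}
Let $N=\lfloor\kappa^{-1/200}\rfloor$, $R=\lceil\kappa^{-C_0}\rceil$ and $\ell_2=R\ell_1$, where $C_0$ is a large
absolute constant. For $m\in\{1,\dots,N\}^2$, put
\[
Z_m=\frac1{R\ell_1^2}\sum_{y\in2\Z^2\cap(100\ell_2m+B_{\ell_2})}\theta_y\Phi ,
\]
and define $Z_m'$ in the same way from $\Phi^\circ$. With $f(m)=\Re(i/\bar m)$, let
\[
\Psi=\sum_{m\ne m'}f(m'-m)Z_mZ'_{m'},\qquad\zeta=\frac{\Psi}{N^2\ell_2}.
\]
Since $\beta(\Phi)\overline{\beta(\Phi^\circ)}=i\kappa^2\ell_1^2$, equation \eqref{eq:prod} gives
\[
\alpha(Z_mZ'_{m'})=c_1\kappa^2\ell_2\,\frac{i}{\overline{m'-m}}+O\Big(\frac{\kappa^2\ell_2}{|m'-m|^2}\Big),
\qquad c_1\asymp1 .
\]
We have $\sum f(m'-m)^2\asymp N^2\log N$. The imaginary parts of the main terms cancel by reflection
symmetry. So $\alpha(\zeta)=u+iv$ with $u\asymp\kappa^2\log N$ and $|v|\le C\kappa^2\le u/2$.

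By \eqref{eq:two}, the variables $Z_m,Z'_m$ have variances at most $C(1+\kappa^2\log R)\le C$. Their covariances
for different $m$ are $O(\kappa^2)$. So their covariance matrix has norm at most $C$. For Gaussian variables with
this covariance, hypercontractivity would give $\|\Psi\|_{40}\le CN\sqrt{\log N}$. By Lemma~\ref{lem:cum}(a),
their joint cumulants of order $3\le k\le80$ are at most $CN^k(\kappa^k+\kappa^{-2k}R^{-1/2})\le C\kappa$. Thus
$\E\Psi^{40}$ differs from its Gaussian value by at most $CN^{160}\kappa\le C$, and the same bound holds for
$\Psi$. The range of $\Psi$ is $CN\ell_2$, so \eqref{eq:norm} gives $\|\zeta\|_*\le C\sqrt{\log N}$.

\smallskip\noindent\underline{Step 3: The new statistic is almost orthogonal to the old error.}
Apply Lemma~\ref{lem:trunc} to $J_1$ with $L=\ell_1$ and $a'=\kappa^{-18}$. This gives $J'$ with
$\|J_1-J'\|_*\le C\kappa^{18}$. The statistic $\eta'=J'-S$ has range $2\ell_1$, with $\alpha(\eta')=0$ and
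$|\eta'|\le\kappa^{-C}/\ell_1$. Here and below in this step, $C$ does not depend on $C_0$. Since $\E\Phi=0$,
Lemma~\ref{lem:cum}(b) gives, for $|y-y'|\ge\ell_2$,
\[
|\langle\eta',\theta_y\Phi\,\theta_{y'}\Phi^\circ\rangle|
=\Big|\sum_x\cum(\theta_x\bar\eta',\theta_y\Phi,\theta_{y'}\Phi^\circ)\Big|\le\kappa^{-C}\ell_1R^{-2}\log R .
\]
Summing over $y,y',m,m'$ yields $|\langle\eta',\zeta\rangle|\le\kappa^{-C}R^{-1}\log R$. For $C_0$ large, it follows
that $|\langle\eta,\zeta\rangle|\le\kappa^{10}$.

\smallskip\noindent\underline{Step 4: The improvement.}
Let $\zeta_0=\zeta-\frac u2S-\frac v2S^\circ$. This is a function of the observations with $\alpha(\zeta_0)=0$ and
$\|\zeta_0\|_*\le C\sqrt{\log N}$. By \eqref{eq:orth}, we have $\langle\eta,S\rangle=-\sigma^2$ and
$|\langle\eta,S^\circ\rangle|=|\langle\eta,\eta^\circ\rangle|\le\sigma^2$. Therefore
\[
\langle\eta,\zeta_0\rangle\ge c\kappa^2\sigma^2\log N-\kappa^{10}.
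\]
For a small constant $c'$, the estimator $S+c'\kappa^2\sigma^2\zeta_0$ has squared noise at most
$\sigma^2-c\kappa^4\sigma^4\log(1/\kappa)+C\kappa^{10}$. Its range is at most $\kappa^{-C}\ell$ and its amplitude is at most
$\kappa^{-C}$. Apply Lemma~\ref{lem:trunc} with $a'=\kappa^{-18}$. This restores the amplitude $\kappa^{-19}$ and changes
the squared noise by at most $C\kappa^{14}$.
\end{proof}

\begin{proposition}\label{prop:est}
For every $\varepsilon>0$ there is an estimator with noise at most $\varepsilon$, amplitude $C_\varepsilon$ and range at
most $C_\varepsilon e^{C/\delta^2}$.
\end{proposition}

\begin{proof}
The statistic $(A_{\{0,1\}}-A_{\{0,-1\}})/\delta$ is an estimator of range $1$, with amplitude and noise at most
$1/|\delta|$. Start with the largest $\kappa=2^{-j}\kappa_0$, $j\geq0$, that is at most $|\delta|$. Apply
Proposition~\ref{prop:step} $\lceil C\kappa^{-2}/\log(1/\kappa)\rceil$ times. While $\sigma\ge1/(2\kappa)$, each step lowers
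$\sigma^2$ by $c\log(1/\kappa)$. So we end with $\sigma\le1/(2\kappa)$ and amplitude $\kappa^{-19}\le(2\kappa)^{-20}$. The
logarithm of the range has grown by at most $C\kappa^{-2}$.

Double $\kappa$ and repeat until $\kappa=\kappa_0$. The total growth is at most $C/\delta^2$. Finally take
$\kappa=\min(\varepsilon,\kappa_0)$. While $\sigma\ge\kappa$, each step lowers $\sigma^2$ by at least $\kappa^8$, so
$C_\varepsilon$ further steps suffice.
\end{proof}

\subsection{Proof of Theorem \ref{thm:window}(ii)}

Since $|\Cov(x_e,x_f)|\le C(1+|e-f|)^{-2}$, any sum over edges of $B_n$ satisfies
\begin{equation}\label{eq:lin}
\Var\sum_ec_ex_e\le C\log(2n)\sum_ec_e^2 .
\end{equation}

\begin{lemma}\label{lem:mse}
Let $X=\sum_ec_e(x_e-\frac14)$, summed over the edges whose white endpoint lies in a square of side $n\geq2$. Suppose
$c_{\{w,w+d\}}=n^{-1}g(w/n)\cdot d+O(n^{-2})$ for a bounded Lipschitz vector field $g$. Given an estimator with
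range $\ell$, amplitude $a\ge1$ and noise $\sigma$, there is a function $\hat X$ of the observations in the square with
\[
\E(X-\hat X)^2\le C_g\big(\sigma^2+a^2\ell^3n^{-1}\log n\big).
\]
The constant depends only on the bounds in the hypotheses on $g$ and $c_e$.
\end{lemma}

\begin{proof}
Let $\hat X$ be the centered version of
$n^{-1}\sum_w(g_1(w/n)\theta_w\bar S+g_2(w/n)\theta_w\overline{S^\circ})$, summed over $w$ at distance more than
$\ell+2$ from the boundary. Then $X-\hat X$ consists of the corresponding sums of $\bar\eta$ and
$\overline{\eta^\circ}$, and a linear statistic with $\sum c_e^2\le C_g\ell/n$. The last part is controlled by
\eqref{eq:lin}.

The first sum has variance $\sum_xk(x)\Cov(\bar\eta,\theta_x\bar\eta)$, where $k(0)\le C_g$ and
$|k(x)-k(0)|\le C_g\min(1,|x|/n)$. These covariances sum to $\sigma^2$, and by \eqref{eq:two} they are at most
$Ca^2(1+|x|/\ell)^{-3}$. This gives the bound. The second sum is the same after rotation.
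\end{proof}

If $\delta^2\log n$ exceeds a large absolute constant, Proposition~\ref{prop:est} gives estimators with noise
$\varepsilon$ and range at most $C_\varepsilon n^{1/5}$. Apply Lemma~\ref{lem:mse}, let $n\to\infty$, and then let
$\varepsilon\to0$. This proves Theorem~\ref{thm:window}(ii).

\section{Analysis of the posterior: exponential localization}\label{app:loc}

For a finite window, the law of $(M,M',A)$ is the local limit of its analogues on rectangles. Infinite windows follow
by martingale convergence. On a rectangle, exchanging $M$ and $M'$ along any cycle of $M\triangle M'$ preserves the
law. In the limit, the finite cycles in any bounded region therefore carry independent fair signs, given the union of
the two matchings. We call this \emph{sign symmetry}.

\subsection{Reduction to the detection of a defect}

Let $H$ be the horizontal line at height $1/2$. Consider events $E_+$ and $E_-$ concerning an edge set and the
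observations, both depending only on edges of $B_{2r}$ that do not touch $B_1$. Suppose every edge on which $E_+$
depends has an endpoint above $H$, and every edge on which $E_-$ depends has an endpoint below $H$.

We say that these events \emph{detect a defect} if the following holds. Let $D,D'$ be edge sets with degree one at
every vertex of $B_{2r}\setminus\{0\}$ and with different degrees at $0$. Then for every observation $\mathsf a$, at least
one of $(D,\mathsf a)$ and $(D',\mathsf a)$ lies in $E=E_+\cup E_-$.

\begin{lemma}\label{lem:crit}
If $E_+,E_-$ detect a defect and $r\ge4$, then for every window containing the edges of $B_{2r}$,
\[
\PP(\rad(0)\ge4r)\le Cr\,\big(\PP(E_+)+\PP(E_-)\big)^{1/8}.
\]
\end{lemma}

\begin{proof}
Work on a rectangle with a finite window. If $\rad(0)\ge4r$, the cycle through $0$ contains one of $O(r)$ black vertices
$v$ with $|v|_\infty\in\{3r,3r+1\}$. After a rotation we may assume $|\Re v|\ge3r$.

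Exchange $M$ and $M'$ along the arc from $0$ to $v$ that starts with an edge of $M$. We obtain edge sets $D^0$ and $D^2$,
which have degrees $0$ and $2$ respectively at both $0$ and $v$, and degree one elsewhere. This map is at most
two-to-one, and it preserves the product of the two likelihoods.

For $j=0,2$, let $\nu^j$ be the measure that gives mass $1/Z$ to each such set $D^j$ and then generates observations from
it. Let $f^j(\mathsf a)$ be the mass of the observation $\mathsf a$, and $f^j_E(\mathsf a)$ the part of this mass lying in
$E$. Let $f(\mathsf a)$ be its probability under $\PP$. The posterior probability $\pi(\mathsf a)$ that $0$ and $v$ lie on
one cycle satisfies
\[
\pi\le2\,(f^0_Ef^2+f^0f^2_E)/f^2_{\phantom{E}}\Big|_{\text{denominator }=f(\mathsf a)\cdot f(\mathsf a)} .
\]
Using $\pi\le\sqrt\pi$ and Cauchy--Schwarz, we get
\begin{equation}\label{eq:switch}
\sum_{\mathsf a}f(\mathsf a)\pi(\mathsf a)\le\sqrt{2\nu^0(E)\nu^2(1)}+\sqrt{2\nu^0(1)\nu^2(E)} .
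\end{equation}

Let $\nu_{y,z}$ be the analogous measure on matchings with monomers $y$ and $z$. Then $\nu^0=\nu_{0,v}$. From $D^2$, delete
one edge at $v$ and one edge at $0$ other than the downward edge. This bounds $\nu^2(E)$ and $\nu^2(1)$ by sums of at most
$16$ terms of the form $\nu_{y,z}(E)$ and $\nu_{y,z}(1)$. In all cases $y\in B_1$ is an endpoint of an edge crossing $H$, and
$|\Re z|\ge3r-1$. The infinite-volume limits of these measures exist by \eqref{eq:mono}, since the sign $\epsilon$ of a single
string from $y$ to $z$ is a local function.

Suppose first that the monomers $y,y'$ lie in one row and are endpoints of edges $e,e'$ crossing a line. Let $F\geq0$ be a
function of the edges with an endpoint on one side of this line, not depending on $e,e'$. A half-configuration with monomers
$y,y'$ is the same as a half-configuration that uses $e$ and $e'$. Split the sum according to the set of crossing edges, as in
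Lemma~\ref{lem:rp}(a). Cauchy--Schwarz then gives $\nu_{y,y'}(F)\le\|F\|_2$.

Now let $F$ be the conditional probability of $E_\pm$ given the edge set, or $F=1$. Reflect in a vertical line between
$B_{2r}$ and $z$. The proof of Lemma~\ref{lem:rp}(a), without strings, gives
\[
\nu_{y,z}(F)^2\le\nu_{y,\vartheta y}(F\,\vartheta F)\,\nu_{z,\vartheta z}(1)\le\nu_{y,\vartheta y}(F)\le\|F\|_2 .
\]
So $\nu_{y,z}(1)\le1$ and $\nu_{y,z}(E_\pm)\le\PP(E_\pm)^{1/4}$. Insert these bounds into \eqref{eq:switch} and sum over $v$.
\end{proof}

In what follows, a \emph{cell} of side $n$ is an $n\times n$ block of vertices, taken from a partition of $\Z^2$ in which $H$ is
one of the dividing lines.

\subsection{Polynomial decay}

\begin{lemma}\label{lem:poly}
For $r\ge r_0:=e^{C/\delta^2}$ and every window containing the edges of $B_r$, we have $\PP(\rad(0)\ge r)\le r^{-100}$.
\end{lemma}

\begin{proof}
Let $\rho$ be a large absolute integer. Consider the $m\ge c\log r$ scales $R=10^j\rho$ between $\sqrt r$ and $r$. At scale $R$,
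let $\varphi$ be a smooth function equal to $1$ for $|x|\le R$ and to $0$ for $|x|\ge R+R/\rho$, with
$|\nabla^k\varphi|\le C(\rho/R)^k$ for $k=1,2$. For an edge set $D$,
\[
X(D):=\sum_{e=wb}\big(\mathbf 1\{e\in D\}-\tfrac14\big)(\varphi(b)-\varphi(w))
=\sum_b\varphi(b)(\deg b-1)-\sum_w\varphi(w)(\deg w-1).
\]
So $|X(D)-X(D')|\ge1$ for any $D,D'$ as in the definition of detecting a defect.

Assign each edge to the cell of side $R/\rho$ that contains its white endpoint. This writes $X$ as a sum of at most $C\rho$
terms $X_\square$, each of the form in Lemma~\ref{lem:mse}. Call a cell bad if $|X_\square-\hat X_\square|\ge c/\rho$. For $c$
small, every scale has a cell that is bad for $D$ or for $D'$. Take the estimator from Proposition~\ref{prop:est} with
$\varepsilon=c'\rho^{-2}$. If $c'$ is small and $r\ge e^{C/\delta^2}$, Chebyshev's inequality shows that each cell is bad with
probability at most $\rho^{-2}$.

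Let $E_+$ be the event that at least $m/4$ scales have a bad cell above $H$, and define $E_-$ similarly. These events detect a
defect. Cells from different scales satisfy the separation condition of Lemma~\ref{lem:dec} with $\rho/10$ in place of $\rho$.
There are at most $C\rho$ cells at each scale, so
\[
\PP(E_\pm)\le2^m(C\rho\cdot\rho^{-5/4})^{m/4}.
\]
For $\rho$ large this is at most $r^{-1000}$. Apply Lemma~\ref{lem:crit} and rescale $r$.
\end{proof}

\subsection{Proof of the upper bound in Theorem \ref{thm:main}}

Let $\rho$ be a large absolute integer. Use cells of side $n$, where $n\ge r_0^{10}$ is a multiple of $4$ and is large in terms of
$\rho$. We can take $n\le e^{C/\delta^2}$.

Suppose $D$ and $D'$ have degree one at every vertex of a cell. Their height difference is defined on the faces that touch the
cell, and it can be normalized to be integer-valued. We say that $D$ and $D'$ \emph{agree within $u$} if, for some such
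normalization, its averages over the middle halves of the four sides all lie in $[-u,u]$.

Call the cell \emph{good} for $(D,\mathsf a)$ if $M$ agrees with $D$ within $1/5$ with conditional probability more than $1/2$, given
that the observations in the cell equal those of $\mathsf a$. In every other case, including when this is undefined, the cell is
bad. If a cell is good for both $(D,\mathsf a)$ and $(D',\mathsf a)$, then $D$ and $D'$ agree within $2/5$.

\smallskip\noindent\underline{Step 1: Bad cells are rare.}
Let $M'$ be a posterior sample given the observations in the cell. The probability that the cell is bad is at most twice the
probability that $M$ and $M'$ fail to agree within $1/5$. Consider the inner square of vertices at distance at least $\sqrt n/2$ from
the outside of the cell. By Lemma~\ref{lem:poly}, with probability $1-O(n^{-8})$ all components meeting it are cycles of radius
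$O(n^{1/10})$. On this event the height difference on the inner square equals $k+\sum_\gamma\pm\mathbf 1_{\operatorname{int}\gamma}$, where
$k$ is an integer and $\gamma$ runs over these cycles.

Shift the middle half of a side inward by $\lceil\sqrt n\rceil$. Each cycle covers a fraction $O(n^{-9/10})$ of the shifted segment, and
these fractions sum to $O(n^{1/10})$. By sign symmetry, the average over the shifted segment differs from $k$ by $O(n^{-4/5})$ in mean
square. For each of $M$ and $M'$, the shift changes the average height by a linear statistic with $O(n^{3/2})$ coefficients of size
$O(1/n)$. By \eqref{eq:lin}, its variance is $O(n^{-1/2}\log n)$. So a cell is bad with probability at most $\rho^{-2}$.

\smallskip\noindent\underline{Step 2: A defect forces a path of bad cells.}
Let $D,D'$ be as in the definition of detecting a defect. Suppose a circuit of side-adjacent cells in $B_r$, not touching $B_2$ and
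each good for both sets, surrounds the origin. Two integer normalizations that both have average in $[-\frac25,\frac25]$ on a shared
segment are equal. So the height difference has zero increment around the circuit. But this increment is
$\pm(\deg_D0-\deg_{D'}0)\ne0$, a contradiction. By planar duality, there is a corner-connected path of cells, each bad for $D$ or for
$D'$, from distance $O(n)$ to distance $r-O(n)$.

\smallskip\noindent\underline{Step 3: Counting paths.}
Call a cell \emph{marked} if one of its two coordinates is divisible by $\rho$, and measure distances in cells. Consecutive marked cells
along the path are within distance $\rho+1$. Let $\square_1$ be the first marked cell on the path. Let $\square_{j+1}$ be the marked cell
that follows the last marked cell within distance $2\rho$ of $\square_j$. This produces $m=\lfloor r/(10\rho n)\rfloor$ marked cells. Their
pairwise distances exceed $2\rho$, and consecutive ones are within $4\rho$.

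Let $E_+$ be the event that, for some sequence of $m$ marked cells with these properties starting within $2\rho$ of the origin, at least
$m/4$ of the cells are bad and above $H$. Define $E_-$ similarly. These events detect a defect. There are $C^m$ ways to choose the sequence
of $\rho\times\rho$ blocks containing the cells and a subset of $\lceil m/4\rceil$ indices. For each index in the subset, there are at most
$C\rho$ choices for the marked cell within its block. Lemma~\ref{lem:dec} gives
\[
\PP(E_\pm)\le C^m(C\rho\cdot\rho^{-5/4})^{m/4}\le e^{-16m}
\]
for $\rho$ large. By Lemma~\ref{lem:crit}, $\PP(\rad(0)\ge4r)\le Cre^{-2m}$. For $n$ large this implies $\xi\le n^2\le e^{C/\delta^2}$. \qed

\begin{proof}[Proof of Corollary \ref{cor:main}]
Finiteness is immediate. We have $\Cov(x_e,x_f\mid A)=\frac12\E[(x_e-x_e')(x_f-x_f')\mid A]$. By sign symmetry, only the event that $e$ and $f$
lie on one cycle contributes. This gives the first bound.

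For the second bound, join $y$ to $z$ by a dual path made of two straight segments. A cycle contributes to the height difference only if it
surrounds $y$ or $z$. So the difference between the height increments of $M$ and $M'$ is at most
$\sum_e\mathbf 1\{\rad(w_e)\ge d_e-2\}$. Here $e$ runs over the crossed edges and $d_e$ is the $\ell^\infty$ distance from $e$ to $\{y,z\}$. By
Minkowski's inequality, this sum has $L^2$ norm at most $C\sum_de^{-d/(2\xi)}\le C\xi$.
\end{proof}

\section{Analysis of the posterior: below the correlation length}\label{app:low}

We prove Theorem~\ref{thm:window}(i) and the lower bound on $\xi$. All matrices in this appendix are restricted to $B_n$.

\subsection{Tilted priors}

Write $X=X_n=\sum_ec_ex_e$, and let $\mathsf H(w,b)=c_{wb}K(w,b)$. We first claim that
\begin{equation}\label{eq:GHG}
|(G\mathsf HG)(b,w)|\le C_g/n .
\end{equation}
Insert \eqref{eq:G} and view $g$ as the complex function $g_1+ig_2$. Up to an error $O(1/n)$, we obtain $1/n$ times a combination of
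\[
\sum_{w'}\frac{g(w'/n)}{(b-w')(w'-w)},\qquad\sum_{w'}\frac{s(w')\,g(w'/n)}{\overline{(b-w')}\,(w'-w)}
\]
and their conjugates. The second sum is bounded, as we see by pairing $w'$ with $w'+1+i$. In the first sum, the region
$|w'-w|\le2|b-w|$ contributes $O(1)$. Outside this region, replace the summand by $-g(w/n)/(w'-w)^2$ for $|w'-w|\le4n$, at a total cost
$O(1)$. The resulting sum is zero by rotation symmetry. This proves \eqref{eq:GHG}.

Let $\mu_u$ be the prior with density proportional to $e^{uX}$. It satisfies \eqref{eq:det} with the weights $K_u(e)=K(e)e^{uc_e}$ and the
kernel $G_u=G(1+(K_u-K)G)^{-1}$. The rows of $(K_u-K)G$ and the columns of $G(K_u-K)$ have entries of size $O(|u|/n)$ times those of $G$, and
$\sum_w|G(b,w)|\le Cn$. So \eqref{eq:GHG} and the Neumann series give, for $|u|\le u_0(g)$,
\[
|G_u-G|\le1/n,\qquad|G_u\mathsf H_uG_u|\le C_g/n,
\]
where $\mathsf H_u(e)=c_eK_u(e)$. Consequently $\E_uX=\tr(\mathsf H_uG_u)$ and $\Var_uX$ are bounded, and so is $\E e^{uX}$.

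From now on we fix $u$ and drop it from the notation. We only use the bounds above, the conjugation symmetry, and
$|G(b,w)|\le C/|b-w|$.

\subsection{A continuous observation process}

For each edge of $B_n$, let $\lambda_e$ be a process started at $1$. It is a Brownian motion absorbed at $0$ if $x_e=0$, and a
three-dimensional Bessel process if $x_e=1$. The likelihood ratio of its path is its current value. Let $\mathcal F$ be the information in these
processes up to time $t=c_1/\log n$, where $c_1$ is a small absolute constant.

The mean of $\operatorname{sgn}(\lambda_e(t)-1)$ differs between the two cases by at least $c\sqrt t$. So if $\delta^2\le c_qt$, we can generate $A_e$
from $\lambda_e(t)$, using a success probability that is an affine function of this sign. It therefore suffices to prove
Theorem~\ref{thm:window}(i) with $\mathcal F$ in place of $A$.

Define $V,T,G_V$ by \eqref{eq:T} with the weights $\lambda_e$. Until some $\lambda_e$ leaves $(\frac12,\frac32)$, the innovation equation reads
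\begin{equation}\label{eq:sde}
d\lambda_e=dW_e+K(e)G_V(b_e,w_e)\,dv ,
\end{equation}
where $v$ denotes time and the $W_e$ are independent Brownian motions. The drift lies in $[0,2]$. So an exit before time $t$ has probability at most
$Cn^2e^{-c/t}=o(1)$.

Let $\mathsf W$ be the matrix with entries $W_eK(e)$. Let $\mathcal D(Q)$ be the matrix with entries $K(e)^2Q(b_e,w_e)$. Then
$dV=d\mathsf W+\mathcal D(G_V)\,dv$. By It\^o's formula the drift of $T$ cancels, and $dT=(1-TG)\,d\mathsf W\,(1-GT)$. We expand this equation in powers
of the noise:
\[
T^{(k)}=\sum_{a+b=k-1}\int L^{(a)}\,d\mathsf W\,R^{(b)},\qquad
L^{(0)}=R^{(0)}=1,\quad L^{(a)}=-T^{(a)}G,\quad R^{(b)}=-GT^{(b)} .
\]

\begin{lemma}\label{lem:diag}
For every deterministic matrix $Q$ and every $k\ge1$,
\[
\E|\tr(T^{(k)}_tQ)|^2\le Cn^2t\,\big(Ct(\log n+k)\big)^{k-1}\max|Q|^2 .
\]
\end{lemma}

\begin{proof}
Regard $T^{(k)}$ as a chain of $k$ slots, each carrying an edge, with factors $G$ between consecutive slots. Every $T^{(a)}$ is a martingale. So the time
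derivative of the expectation of a product of chains is a sum over pairs of \emph{distinct} chains. In each term one slot is chosen from each of the two
chains, both slots are assigned the same edge, and the chains are split at these slots.

Iterating, the second moment is a sum over pairings of the $2k$ slots, each with a time integral of at most $t^k$. A pairing in which some block of
consecutive slots of a chain is paired entirely within itself does not occur, because the first pair chosen from that block would lie in a single chain.

View each pair as a vertex with four half-edges. The factors $G$ are lines, and the four ends of the two chains are unmatched half-edges. By the last
observation, every nonempty set of vertices has at least four half-edges that are not matched within the set. Call a connected graph with this property
\emph{admissible}.

Let $\chi_y(x)=\int_0^ye^{-v}\mathbf 1\{|x|\le e^v\}\,dv$ and $Y=\log(8n)$. Then $|G(b_e,w_f)|\le C\chi_Y(e-f)$ on $B_n$. Define $F_{m,j}(y)$ as $1/m!$ times
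the sum of $\prod_{\rm lines}\chi_y$ over admissible graphs with $m$ labeled vertices, labeled half-edges and $2j$ unmatched half-edges. We also sum over the
positions of all vertices but one among the edges of $\Z^2$. Each pairing yields at least $k!$ labeled graphs, and each labeled graph arises at most twice.
Hence the second moment is at most $C^kn^2t^kF_{k,2}(Y)\max|Q|^2$.

Differentiate in $y$ and cut the differentiated line. Either the graph stays connected or it splits in two, and the pieces are admissible. We have
$\partial_y\chi_y\le e^{-y}$ and $\sum_x\partial_y\chi_y(x)\le Ce^y$. Therefore
\[
\partial_yF_{m,j}\le Cj^2e^{-y}F_{m,j+1}+Ce^y\sum j_1j_2\,F_{m_1,j_1}F_{m_2,j_2},
\]
where the sum is over $m_1+m_2=m$ and $j_1+j_2=j+1$ with $j_1,j_2\ge2$. Also $F_{1,2}=1$, $F_{m,j}(0)=0$ for $m\ge2$, and $F_{m,j}=0$ unless $2\le j\le m+1$.

Put $f_{m,j}=\sup_{y\le Y}e^{-(j-2)y}F_{m,j}(y)$ and $\mathsf L=Y+k+1$. Integration in $y$ gives a factor $Y$ if $j=2$, in which case the quadratic term is absent.
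It gives a factor at most $3/j$ if $j\geq3$. So for $2\le m\le k$,
\[
f_{m,j}\le C\mathsf Lf_{m,j+1}+\frac Cj\sum j_1j_2\,f_{m_1,j_1}f_{m_2,j_2}.
\]
We claim that $f_{m,j}\le a^mb^j\mathsf L^{m+1-j}/(m^2j^3)$, where $b$ is a small constant and $a=8/b^2$. This holds for $m=1$. Use induction on increasing $m$ and
decreasing $j$. Since $\sum_{m_1+m_2=m}(m_1m_2)^{-2}\le C/m^2$, and similarly for $j$, each of the two terms is at most $Cb$ times the claimed bound. This proves
the claim. In particular $F_{k,2}(Y)\le a^k\mathsf L^{k-1}$.
\end{proof}

\subsection{Truncation of the series}

\begin{lemma}\label{lem:close}
If $Q$ is deterministic and $\max|Q|\le C_g/n$, then $\tr(T_tQ)\to0$ in probability.
\end{lemma}

\begin{proof}
Let $k_0=\lceil\log n\rceil$ and $\widetilde T=\sum_{k\le k_0}T^{(k)}$. Choose $c_1$ so small that $Ct(\log n+k_0)\le e^{-200}$ in Lemma~\ref{lem:diag}. Then
$\E|\tr(\widetilde T_tQ)|^2\le C_gt\to0$. By Doob's inequality and a union bound, with probability $1-o(1)$ all entries of $T^{(k)}$ are at most
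$n^4e^{-100(k-1)}$, for all $k\le k_0$ and all times up to $t$. We work until this bound fails.

Define $V^{(1)}=\mathsf W$, $V^{(2)}=\int\mathcal D(G)\,dv$ and $V^{(k+2)}=-\int\mathcal D(GT^{(k)}G)\,dv$. For the full formal series, It\^o's formula shows that
$E=(1+VG)T-V$ satisfies $dE=-EG\,d\mathsf W\,(1-GT)$. So $E$ vanishes order by order.

Let $\widetilde V=\sum_{k\le k_0+2}V^{(k)}$. Then $\widetilde E=(1+\widetilde VG)\widetilde T-\widetilde V$ contains only terms of order greater than $k_0$. We have
$\|G\|\le Cn^2$, $\|T^{(k)}\|\le Cn^6e^{-100k}$ and $\|V^{(k)}\|\le Cn^{10}e^{-100k}$, so $\|\widetilde E\|\le n^{-80}$. The identity
$(1+\widetilde VG)(1-\widetilde TG)=1-\widetilde EG$ now shows that $\|(1+\widetilde VG)^{-1}\|\le Cn^8$. Hence
\[
\|(1+\widetilde VG)^{-1}\widetilde V-\widetilde T\|\le n^{-70}.
\]

Write $\widetilde V(e)=(\tilde\lambda_e-1)K(e)$. The process $\tilde\lambda$ is real by the conjugation symmetry. By the last display, it solves \eqref{eq:sde} with an
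error of at most $n^{-60}$ in the drift. Extend the drift in \eqref{eq:sde} to a bounded Lipschitz function outside the cube $[\frac12,\frac32]^{\rm edges}$. Continue
$\tilde\lambda$ by the exact equation once it leaves the cube or the entry bound fails. By Girsanov's theorem, the law of this process is within total variation $o(1)$ of
the law of $\lambda$. In particular it leaves the cube with probability $o(1)$. So the law of $\tr(T_tQ)$ is within total variation $o(1)$ of the law of
$\tr(\widetilde T_tQ)+o(1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:window}(i)]
Let $X'=\sum_{e\in M}c_e/\lambda_e(t)$. Given $M$, the variables $1-1/\lambda_e(t)$ with $e\in M$ are independent. They have means $O(e^{-1/(2t)})$ and second moments
$O(t)$. So $X-X'\to0$ in $L^2$. When all $\lambda_e(t)$ are positive,
\[
\E_u[X'\mid\mathcal F]=\tr(\mathsf H_uG_V)=\E_uX-\tr(T_t\,G_u\mathsf H_uG_u).
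\]
By Lemma~\ref{lem:close} and the bound on $\Var_uX$, it follows that $\E_u|\E_u[X\mid\mathcal F]-\E_uX|\to0$ for each $|u|\le u_0$, and these quantities are uniformly
bounded.

The likelihood ratio $\mathcal L_u=\E[e^{uX}\mid\mathcal F]/\E e^{uX}$ satisfies $\partial_u\mathcal L_u=\mathcal L_u(\E_u[X\mid\mathcal F]-\E_uX)$. Integrating in $u$ gives
$\E|\mathcal L_u-1|\to0$ for $|u|\le u_0$. The same holds with $A_{B_n}$ in place of $\mathcal F$, by Jensen's inequality. So the conditional and unconditional moment
generating functions of $X$ agree asymptotically near zero. Passing to subsequences that converge almost surely for all rational $u$, the continuity theorem gives the claim.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{thm:main}]
Let $\delta\to0$ and $n=\lfloor e^{c_q/\delta^2}\rfloor$. Fix $g$ supported in $(-\frac12,\frac12)^2$ with nonzero curl, and let the window consist of the edges of $B_n$. By
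Theorem~\ref{thm:window}(i), $X_n(M)$ and $X_n(M')$ converge to independent nondegenerate Gaussian variables.

Suppose that $\xi\le n^{1/20}$ along a subsequence. Then with probability $1-o(1)$, every component of $M\triangle M'$ that meets $B_{n/2}$ is a cycle of radius at most
$n^{1/10}$. The steps of a cycle sum to zero, so each such cycle contributes $O(n^{-17/10})$ to $X_n(M)-X_n(M')$. There are $O(n^2)$ cycles, and sign symmetry gives
$X_n(M)-X_n(M')\to0$ in probability. This is a contradiction.

Hence $\xi\ge n^{1/20}$ for all sufficiently small $|\delta|$. Since $\xi\ge1$, decreasing $c_q$ gives the stated bound for all $\delta$.
\end{proof}

\end{document}
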